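\documentclass[reqno,centertags,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\bbD}{{\mathbb{D}}}
\newcommand{\bbR}{{\mathbb{R}}}
\newcommand{\bbZ}{{\mathbb{Z}}}
\newcommand{\calI}{{\mathcal{I}}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\fl}[1]{\lfloor#1\rfloor}
\DeclareMathOperator{\Arg}{Arg}
\DeclareMathOperator{\supp}{supp}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}
\title[Integer Parts and the Zeros of POPUC]
{Integer Parts of Phases and Interlacing for
Paraorthogonal Polynomials on the Unit Circle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, matrix-free proof of the Bohnhorst--Simon interlacing
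theorem for paraorthogonal polynomials of consecutive degrees. It rests on
the fact that $\fl{a+b}-\fl{a}-\fl{b}$ is always $0$ or $1$. The same
argument handles any two degrees.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}\label{s1}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Our subject is the relative position of the zeros of paraorthogonal
polynomials on the unit circle (POPUC); a general reference is \cite{OPUC}.
Let $\bbD$ be the open unit disk and $d\mu$ a probability measure on
$\partial\bbD$ with infinite support. Its monic orthogonal polynomials
$\Phi_n$ and their reversals $\Phi_n^*(z)=z^n\,\overline{\Phi_n(1/\bar z)}$
are generated from $\Phi_0=\Phi_0^*=1$ by the Szeg\H{o} recursion
\begin{equation}\label{1.1}
\Phi_n=z\Phi_{n-1}-\bar\alpha_{n-1}\Phi_{n-1}^*,\qquad
\Phi_n^*=\Phi_{n-1}^*-\alpha_{n-1}z\Phi_{n-1},
\end{equation}
with Verblunsky coefficients $\alpha_j\in\bbD$. Moving the last coefficient
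to a point $\beta\in\partial\bbD$ produces the POPUC
\begin{equation}\label{1.2}
\Phi_n(z;\beta)=z\Phi_{n-1}(z)-\bar\beta\,\Phi_{n-1}^*(z),\qquad n\ge1.
\end{equation}
We fix arbitrary $\beta_1,\beta_2,\ldots\in\partial\bbD$ and write
$\tilde\Phi_n(z)=\Phi_n(z;\beta_n)$.

Separation theorems for the zeros of POPUC were obtained by Cantero, Moral,
and Vel\'azquez \cite{CMV02} and by Golinskii \cite{Gol02}. Simon \cite{S07}
described how the zeros of $\tilde\Phi_n$ and $\tilde\Phi_{n+1}$ interlace
when no relation between $\beta_n$ and $\beta_{n+1}$ is assumed. Castillo
and Petronilho \cite{CP} extended this to any two degrees. They also point
out that the consecutive case is in Bohnhorst's thesis \cite{B93}, as a
theorem on unitary matrices. Both \cite{S07} and \cite{CP} argue through
rank one perturbations of CMV matrices. Golinskii and Kudryavtsev
\cite[Section~3]{GK} treat the consecutive case by means of a sign criterion
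for interlacing, and Peherstorfer \cite{Peh} derives related interlacing
results from quadrature. We will show that the theorem can be read off from
\eqref{1.1} and one property of the integer part.

Two finite subsets of $\partial\bbD$ \emph{strictly interlace} if they are
disjoint and their points alternate as one goes around the circle. We write
$\Psi_n(z;\beta)$ for the polynomial \eqref{1.2} formed with $-\alpha_j$ in
place of each $\alpha_j$.

We number the statements as in \cite{S07}. The first three are companions of
the main theorem and play no role in its proof.

\begin{theorem}[\cite{CMV02,Gol02}]\label{T1.1}
An open arc that does not meet $\supp(d\mu)$ contains at most one zero of
$\Phi_n(z;\beta)$.
\end{theorem}

\begin{theorem}[\cite{S07,Wong}]\label{T1.2}
The zero sets of $\Phi_n(z;\beta)$ and $\Psi_n(z;-\beta)$ strictly interlace.
\end{theorem}

\begin{theorem}[\cite{CMV02,Gol02}]\label{T1.3}
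If $\beta\ne\beta'$, the zero sets of $\Phi_n(z;\beta)$ and
$\Phi_n(z;\beta')$ strictly interlace.
\end{theorem}

On a circle, $n$ points cannot alternate with $n+1$ points, so to compare
consecutive degrees a point must be added or removed. That point is
\begin{equation}\label{1.3}
\lambda_n=\bar\beta_{n+1}\beta_n\,
\frac{1-\bar\beta_n\alpha_{n-1}}{1-\beta_n\bar\alpha_{n-1}}\in\partial\bbD .
\end{equation}
Here is the main theorem.

\begin{theorem}[\cite{B93,S07}]\label{T1.4}
Let $Z_n$ be the zero set of $\tilde\Phi_n$. For every $n\ge1$, exactly one
of the following is true.
\begin{enumerate}
\item[(i)] $Z_n\cap Z_{n+1}=\emptyset$, the point $\lambda_n$ lies in neither
set, and $Z_n\cup\{\lambda_n\}$ strictly interlaces $Z_{n+1}$.
\item[(ii)] $Z_n\cap Z_{n+1}=\{\lambda_n\}$, and $Z_n$ strictly interlaces
$Z_{n+1}\setminus\{\lambda_n\}$.
\end{enumerate}
\end{theorem}

Since $\tilde\Phi_1=z-\bar\beta_1$, solving $\lambda_n=\lambda$ for
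$\beta_{n+1}$ gives the following.

\begin{corollary}\label{C1.5}
If $\tilde\Phi_n(\lambda)=0$ for all $n\ge1$, then
\[
\beta_1=\bar\lambda,\qquad
\beta_{n+1}=\bar\lambda\beta_n\,
\frac{1-\bar\beta_n\alpha_{n-1}}{1-\beta_n\bar\alpha_{n-1}} .
\]
\end{corollary}

Formula (1.7) of the arXiv version of \cite{S07} differs from \eqref{1.3}:
it has $\alpha_n$ for $\alpha_{n-1}$, and $\beta_n$ and $\bar\beta_n$ are
interchanged. Both are slips. Neither $\tilde\Phi_n$ nor $\tilde\Phi_{n+1}$
depends on $\alpha_n$, and the next example settles the conjugation. The
value \eqref{1.3} agrees with \cite[Corollary~1.1]{CP}.

\begin{example}\label{E1.6}
Take all $\alpha_j=0$, $\beta_1=i$, and $\beta_2=-1$. Then
$\tilde\Phi_1=z+i$ and $\tilde\Phi_2=z^2+1$ share the zero
$-i=\bar\beta_2\beta_1$, whereas $\bar\beta_2\bar\beta_1=i$. \qed
\end{example}

The idea of the proof is that $Z_n$, $\{\lambda_n\}$, and $Z_{n+1}$ are the
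places where three increasing functions $a$, $b$, and $a+b$ take integer
values. Interlacing then says only that a function with two values must go
up and down in turn. An increasing phase also underlies the proof in
\cite{S07}, and it is the one ingredient we keep. We do not need CMV
matrices, their characteristic polynomials and cyclic vectors, the rank one
decoupling, or the perturbation formula for Schur functions. Nor do we need
the matrix interlacing theorem and the eigenvector analysis used in
\cite{CP}. A common zero requires no separate argument.

Section~\ref{s2} contains two facts about maps of the circle, and
Section~\ref{s3} applies them to POPUC.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Increasing Maps of the Circle}\label{s2}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Put $e(t)=e^{2\pi it}$. For an integer $d\ge1$, let $\calI_d$ be the set of
maps $u\colon\partial\bbD\to\partial\bbD$ for which there is a continuous,
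strictly increasing $a\colon\bbR\to\bbR$ with
\begin{equation}\label{2.1}
u(e(t))=e(a(t)),\qquad a(t+1)=a(t)+d .
\end{equation}
We call $a$ a \emph{phase} of $u$. It maps $[0,1)$ bijectively onto a
half-open interval of length $d$, so $u$ takes each value in $\partial\bbD$
exactly $d$ times. For $\alpha\in\bbD$, let
\begin{equation}\label{2.2}
M_\alpha(w)=\frac{w-\bar\alpha}{1-\alpha w}.
\end{equation}
This is a bijection of $\partial\bbD$ with inverse $M_{-\alpha}$. Our first
fact is standard.

\begin{proposition}\label{P2.1}
If $u\in\calI_d$, $c\in\partial\bbD$, and $\alpha\in\bbD$, then
$cu\in\calI_d$, $zu\in\calI_{d+1}$, and $M_\alpha(u)\in\calI_d$.
\end{proposition}

\begin{proof}
For the first two claims, add a constant, respectively $t$, to a phase of
$u$. For $\abs{w}=1$ we have
$M_\alpha(w)=w\,\overline{(1-\alpha w)}/(1-\alpha w)$, and $1-\alpha w$ has
positive real part. Hence $M_\alpha(e(t))=e(h(t))$, where, with the principal
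argument,
\[
h(t)=t-\frac1\pi\Arg(1-\alpha e(t)),\qquad
h'(t)=\frac{1-\abs{\alpha}^2}{\abs{1-\alpha e(t)}^2}>0 .
\]
As $h(t+1)=h(t)+1$, composing $h$ with a phase of $u$ proves the third claim.
\end{proof}

The second fact is the source of the interlacing.

\begin{proposition}\label{P2.2}
Let $u\in\calI_p$ and $v\in\calI_q$, and let $X$, $Y$, $Z$ be the subsets of
$\partial\bbD$ on which $u=1$, $v=1$, $uv=1$, respectively. Then
$X\cap Y=X\cap Z=Y\cap Z$, and $X\cup Y$ strictly interlaces
$Z\setminus(X\cap Y)$.
\end{proposition}

\begin{proof}
Wherever two of $u$, $v$, $uv$ equal $1$, so does the third. This is the
first claim. Let $a$ and $b$ be phases of $u$ and $v$. The function
\begin{equation}\label{2.3}
K(t)=\fl{a(t)+b(t)}-\fl{a(t)}-\fl{b(t)}
\end{equation}
has period $1$ and takes only the values $0$ and $1$. The three integer parts
are step functions that jump, by $+1$, exactly when $e(t)$ lies in $Z$, $X$,
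$Y$, respectively. So $K$ jumps by $+1$ on $Z\setminus(X\cap Y)$, by $-1$ on
$X\cup Y$ (on $X\cap Y$ the jump is $1-1-1$), and nowhere else. Since $K$ has
only two values, its upward and downward jumps alternate.
\end{proof}

\begin{remark}
This proposition takes the place of \cite[Proposition~2.6]{S07}, which is
about rank one perturbations of a direct sum of unitaries. Counting by
integer parts of phases is a familiar device in oscillation theory; see, for
example, \cite{AT}.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Zeros of POPUC and Pr\"ufer Phases}\label{s3}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Consider $B_n=\Phi_n/\Phi_n^*$ on $\partial\bbD$. The next proposition is the
well-known monotonicity of the Pr\"ufer phase (see \cite{KS,Sim}). We include
its proof so that nothing beyond \eqref{1.1} is assumed.

\begin{proposition}\label{P3.1}
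For $n\ge1$, the maps $zB_{n-1}$ and $B_n$ belong to $\calI_n$, and
\begin{equation}\label{3.1}
B_n=M_{\alpha_{n-1}}(zB_{n-1}).
\end{equation}
The zeros of $\Phi_n(z;\beta)$ are simple, and they are the $n$ points of
$\partial\bbD$ at which $zB_{n-1}=\bar\beta$.
\end{proposition}

\begin{proof}
Suppose that $\Phi_{n-1}^*$ has no zero on $\partial\bbD$ and that
$zB_{n-1}\in\calI_n$, as is the case for $n=1$. By \eqref{1.1},
\[
\Phi_n=(zB_{n-1}-\bar\alpha_{n-1})\Phi_{n-1}^*,\qquad
\Phi_n^*=(1-\alpha_{n-1}zB_{n-1})\Phi_{n-1}^* .
\]
So $\Phi_n^*$ has no zero on $\partial\bbD$, and \eqref{3.1} holds.
Proposition~\ref{P2.1} gives $B_n\in\calI_n$ and $zB_n\in\calI_{n+1}$, which
completes the induction. Finally,
$\Phi_n(z;\beta)=(zB_{n-1}-\bar\beta)\Phi_{n-1}^*$ has degree $n$ and vanishes
at the $n$ distinct points where $zB_{n-1}=\bar\beta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1.4}]
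Let $c_n=M_{\alpha_{n-1}}(\bar\beta_n)$, so that \eqref{1.3} reads
$\lambda_nc_n=\bar\beta_{n+1}$. Apply Proposition~\ref{P2.2} to
\[
u=B_n/c_n,\qquad v=z/\lambda_n,\qquad uv=zB_n/\bar\beta_{n+1}.
\]
By \eqref{3.1}, $u=1$ if and only if $zB_{n-1}=\bar\beta_n$. Thus $X=Z_n$,
$Y=\{\lambda_n\}$, and $Z=Z_{n+1}$. The conclusion of
Proposition~\ref{P2.2} is (i) if $\lambda_n\notin Z_n$, and (ii) if
$\lambda_n\in Z_n$.
\end{proof}

\begin{remark}
The choice of $u$ reflects the known fact that $\tilde\Phi_n$ is a multiple
of $\Phi_n-c_n\Phi_n^*$; compare \cite[Section~3]{Wong}.
\end{remark}

This completes the proof of the main theorem. We turn to its companions. For
Theorems~\ref{T1.1} and \ref{T1.3} we simply record the standard arguments.

\begin{proof}[Proof of Theorem~\ref{T1.1}]
Suppose that $e^{i\theta_1}$ and $e^{i\theta_2}$ are zeros, where
$\theta_1<\theta_2<\theta_1+2\pi$ and $d\mu$ is carried by the arc
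$\theta_2<\theta<\theta_1+2\pi$. Write
$\Phi_n(z;\beta)=(z-e^{i\theta_1})(z-e^{i\theta_2})Q(z)$. Both terms of
\eqref{1.2} are orthogonal to $z,\dots,z^{n-1}$, and hence to $zQ$. With
$z=e^{i\theta}$, this gives
\[
0=\int\overline{zQ}\,\Phi_n(z;\beta)\,d\mu
=-4e^{i(\theta_1+\theta_2)/2}\int
\sin\tfrac{\theta-\theta_1}{2}\,\sin\tfrac{\theta-\theta_2}{2}\,
\abs{Q}^2\,d\mu .
\]
Both sines are positive on the arc carrying $d\mu$, and $\supp(d\mu)$ is
infinite. So the last integral is positive, a contradiction.
\end{proof}

For Theorem~\ref{T1.2} we run \eqref{3.1} backwards. Given $m\ge1$ and
$\beta\in\partial\bbD$, define
\begin{equation}\label{3.2}
g_{m-1}=\beta z,\qquad
g_{k-1}=z\,\frac{g_k+\alpha_{k-1}}{1+\bar\alpha_{k-1}g_k}
\quad(1\le k\le m-1).
\end{equation}
Then $g_k\in\calI_{m-k}$ by Proposition~\ref{P2.1}. Applying
$M_{-\alpha_{k-1}}$ to both sides of the equation $B_k=\bar g_k$ shows that,
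on $\partial\bbD$, $B_kg_k=1$ is equivalent to $B_{k-1}g_{k-1}=1$. Hence, by
Proposition~\ref{P3.1}, for each $k$ with $0\le k\le m-1$,
\begin{equation}\label{3.3}
\{\text{zeros of }\Phi_m(z;\beta)\}
=\{z\in\partial\bbD : B_k(z)g_k(z)=1\}.
\end{equation}
The recursion \eqref{3.2} is the inverse Schur algorithm, which also appears
in \cite{CP}, and $B_kg_k/z$ is the product in Khrushchev's formula
\cite{Khr}.

\begin{proof}[Proof of Theorems~\ref{T1.2} and \ref{T1.3}]
Two distinct level sets of a map in $\calI_n$ strictly interlace, because
two distinct cosets of $\bbZ$ alternate on $\bbR$ and the phase is an
increasing bijection of $\bbR$. Applied to $zB_{n-1}$, this is
Theorem~\ref{T1.3}.

By \eqref{3.3} with $m=n$ and $k=0$, the zeros of $\Phi_n(z;\beta)$ are the
solutions of $g_0=1$. Changing the signs of $\beta$ and of all the $\alpha_j$
changes the sign of every $g_k$ in \eqref{3.2}. So the zeros of
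$\Psi_n(z;-\beta)$ are the solutions of $g_0=-1$, and Theorem~\ref{T1.2}
follows.
\end{proof}

We close with arbitrary degrees. The next theorem is a form of
\cite[Theorem~1.1(ii)]{CP}, and its last assertion is
\cite[Theorem~3.4]{S07}.

\begin{theorem}\label{T3.2}
Let $m>n\ge1$, define $g_n$ by \eqref{3.2} with $\beta=\beta_m$, and let
$c_n=M_{\alpha_{n-1}}(\bar\beta_n)$. Let $\Lambda$ consist of the $m-n$ points
of $\partial\bbD$ where $c_ng_n=1$. Then $Z_n\cap Z_m=Z_n\cap\Lambda$, and
$Z_n\cup\Lambda$ strictly interlaces $Z_m\setminus Z_n$. In particular, every
open arc joining two distinct zeros of $\tilde\Phi_n$ contains a zero of
$\tilde\Phi_m$.
\end{theorem}

\begin{proof}
Take $u=B_n/c_n$ and $v=c_ng_n$ in Proposition~\ref{P2.2}. Then $X=Z_n$ as
before, $Y=\Lambda$, and $Z=Z_m$ by \eqref{3.3}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AT} K.~Ammann and G.~Teschl,
\emph{Relative oscillation theory for Jacobi matrices}, arXiv:0810.5648.

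\bibitem{B93} B.~Bohnhorst,
\emph{Beitr\"age zur numerischen Behandlung des unit\"aren
Eigenwertproblems}, Ph.D. thesis, Universit\"at Bielefeld, 1993
(cited here after \cite{CP}).

\bibitem{CMV02} M.~J.~Cantero, L.~Moral, and L.~Vel\'azquez,
\emph{Measures and para-orthogonal polynomials on the unit circle},
East J. Approx. \textbf{8} (2002), 447--464.

\bibitem{CP} K.~Castillo and J.~Petronilho,
\emph{Refined interlacing properties for zeros of paraorthogonal polynomials
on the unit circle}, Proc. Amer. Math. Soc. \textbf{146} (2018);
arXiv:1706.05706.

\bibitem{Gol02} L.~Golinskii,
\emph{Quadrature formula and zeros of para-orthogonal polynomials on the unit
circle}, Acta Math. Hungar. \textbf{96} (2002), 169--186.

\bibitem{GK} L.~Golinskii and M.~Kudryavtsev,
\emph{An inverse spectral theory for finite CMV matrices},
Inverse Probl. Imaging \textbf{4} (2010); arXiv:0705.4353.

\bibitem{Khr} S.~Khrushchev,
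\emph{Schur's algorithm, orthogonal polynomials, and convergence of Wall's
continued fractions in $L^2(\mathbb{T})$},
J. Approx. Theory \textbf{108} (2001), 161--248.

\bibitem{KS} R.~Killip and M.~Stoiciu,
\emph{Eigenvalue statistics for CMV matrices: from Poisson to clock via
circular beta ensembles}, arXiv:math-ph/0608002.

\bibitem{Peh} F.~Peherstorfer,
\emph{Positive trigonometric quadrature formulas and quadrature on the unit
circle}, Math. Comp. \textbf{80} (2011); arXiv:1001.2451.

\bibitem{Sim} B.~Simanek,
\emph{Zero spacings of paraorthogonal polynomials on the unit circle},
arXiv:1907.01604.

\bibitem{OPUC} B.~Simon,
\emph{Orthogonal Polynomials on the Unit Circle}, Parts 1 and 2,
AMS Colloquium Publications, vol.~54, Amer. Math. Soc., Providence, RI, 2005.

\bibitem{S07} B.~Simon,
\emph{Rank one perturbations and the zeros of paraorthogonal polynomials on
the unit circle}, J. Math. Anal. Appl. \textbf{329} (2007), 376--382;
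arXiv:math/0606037.

\bibitem{Wong} M.-W.~L.~Wong,
\emph{First and second kind paraorthogonal polynomials and their zeros},
J. Approx. Theory \textbf{146} (2007); arXiv:math/0703242.

\end{thebibliography}
\end{document}
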